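# Empty-car Routing from One Day of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study admission, dispatch and empty-car routing for $N$ cars in $r$ regions over $L$ periods, with random travel times. Requests are independent, but their distributions are unknown and may change arbitrarily over time. The platform holds one sample of the request sequence, such as the log of a comparable earlier day. We give a policy that solves one linear program and earns at least a fraction $1-O(\sqrt{r/N}\,\log(NL))$ of the revenue of a planner who sees every request in advance. The implied constant is absolute. The rate is optimal up to the logarithm, even for policies that know the distributions. If the log records only a fraction $1/q$ of the requests, the optimal loss is $\sqrt{qr/N}$, again up to a logarithm. When travel times are bounded and all regions are connected by trips, a lookahead version has a guarantee independent of the horizon.

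## 1. Introduction

Consider a platform that operates $N$ cars in a city with $r$ regions. Passengers appear one at a time and leave unless served at once. A ride earns a fare, occupies a car for a random time, and releases it elsewhere. The platform may also send cars between regions empty. Each decision therefore changes where and when later passengers can be served.

Braverman, Dai, Liu and Ying (2019) showed that, for stationary and known demand, a static routing policy computed from a fluid linear program is asymptotically optimal as $N\to\infty$. Two of their closing questions concern these assumptions. What can be proved when the parameters vary over time? And how little must a policy know about the parameters to be asymptotically optimal?

The questions are hardest when taken together. If demand changes arbitrarily, the last hour says nothing about the next, and the platform must rely on earlier days. One earlier day seems far too little. Take $100$ regions and $10{,}000$ requests per period, spread evenly over the origin–destination pairs. Each pair then has a Poisson number of requests with mean one, and matching today's requests to yesterday's pair by pair covers only about $48\%$ of them.

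One could instead learn a price for each region and period, but two difficulties remain. First, the $rL$ prices may be as numerous as the requests, so they can overfit. Second, every difference between the two days leaves a car in the wrong place, and these errors accumulate.

Our main result is that one day is nevertheless enough, for every demand pattern. The policy adds a random offset to the supply constraints of yesterday's linear program and solves it once. During the day it tries to exchange each of yesterday's requests for the corresponding real one. The offset absorbs the change in car flows, and a Metropolis test decides whether the exchange takes place.

This construction has two exact invariants. The original prices remain optimal after every exchange, and the current list of requests remains independent of the current offset. Together they rule out overfitting. Since the offset is bounded, errors do not accumulate either.

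Our platform has more controls than that of Braverman et al. It chooses the initial positions, may decline a request, and may move a car that is already idle. Trips end at period boundaries, although periods can be very short because $L$ enters only through a logarithm. Travel-time distributions are known. Arrival rates, destination probabilities and fare distributions are not.

### 1.1. Related Literature

For stationary and known demand, Banerjee, Freund and Lykouris (2022) gave finite-fleet guarantees for static policies. Benjaafar and Shen (2023) improved them, and Elmachtoub and Shi (2026) found the tight guarantee relative to optimal dynamic pricing, which is $1-O(\sqrt{r/N})$. These results use product-form stationary distributions and, unlike ours, do not require empty trips. Chen, Lei and Jasin (2024) treat known nonstationary demand with deterministic travel times.

The closest work on unknown demand is the mirror backpressure policy of Kanoria and Qian (2024). It needs no data, but its guarantees assume instantaneous movement and stationary or slowly varying demand.

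Prophet inequalities from samples go back to Azar, Kleinberg and Weinberg (2014). Ghuge, Singla and Wang (2025) obtained a $(1-\varepsilon)$-approximation from one sample for resource allocation with large budgets. Faw, Singla and Wang (2026) obtained nearly optimal budget requirements, including for partial samples. Theorem 2(a,b) below is a closed-network counterpart of their partial-sample result. Feng, Jiang and Wang (2026) and Xu et al. (2026) give single-sample regret bounds.

In those allocation models, requests draw down fixed budgets. Here each constraint compares the cumulative arrivals and departures of a region. Both counts can be arbitrarily larger than $N$, so controlling each to a small relative error does not suffice.

We borrow several ideas. Our dyadic Laplace noise comes from private counting (Dwork et al. 2010, Chan, Shi and Song 2011). Its effect on the dual program is objective perturbation (Chaudhuri, Monteleoni and Sarwate 2011). Aminian, Niazadeh and Nuti (2026) replace simulated inputs by real ones when distributions are known. Cristi and Zhang (2026) exchange samples with real values in combinatorial allocation.

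Smirnov and Vershynin (2025, 2026), following Dwivedi et al. (2019), use a stationary walk with rejections to keep two samples close. Their argument uses fair independent signs on fixed vectors. Our vectors depend on prices fitted to the entire sample, so that structure is missing. The new step is to use one random vector both as the state of the walk and as the perturbation of the linear program.

### 1.2. Contributions

- Theorem 1 shows that one sample yields nearly the clairvoyant revenue under arbitrary time variation. The bound does not depend on demand volume, the range of fares, or any mixing or nondegeneracy property. To our knowledge, it is the first near-optimal single-sample guarantee for a closed network.
- Theorem 2 determines, up to a logarithm, the best possible loss with a partial sample, one sample, or full knowledge of the distributions.
- Theorem 3 gives a lookahead policy whose guarantee is independent of the horizon. For periodic demand it needs no prior data.

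Section 2 states the model and results. Section 3 builds the policy, and Section 4 concludes. Proofs are in the appendices.

### 1.3. Notation

Vectors in $\mathbb R^{r\times L}$ are indexed by a region $i$ and a period $t$, and $h\cdot b$ is their inner product. We write
$$S_{it}(b)=\sum_{s\le t}b_{is}.$$
If $g$ is a list of requests with one position missing, $g+\alpha$ is the list with request $\alpha$ in that position.

## 2. The Ridesharing Problem with Unknown Demand

There are $L$ periods and a finite set of *trips*. Trip $a$ has an origin $o(a)$, a period $t(a)$, and a known distribution $\kappa_a$ on pairs $(j,s)$ with $s>t(a)$. A car idle in region $o(a)$ during period $t(a)$ may start trip $a$, with or without a passenger. It becomes idle in region $j$ at the beginning of period $s$, where $(j,s)$ is a fresh draw from $\kappa_a$ that is not revealed in advance. We allow $s>L$.

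The *flow* of a trip is the vector $\Delta_a\in\mathbb R^{r\times L}$ given by
$$(\Delta_a)_{js}=\kappa_a(j,s)-1\{(j,s)=(o(a),t(a))\}.$$

Requests arrive in $n$ steps, which belong to known periods $t_1\le\dots\le t_n$. Request $\xi_k=(c_k,A_k)$ consists of a fare $c_k>0$ and a set $A_k$ of period-$t_k$ trips that can serve it. Different trips in $A_k$ may represent dispatch from different regions. A step may also carry the null request $(0,\emptyset)$.

The requests $H=(\xi_1,\dots,\xi_n)$ are independent and have integrable fares. Their distributions are otherwise arbitrary. A *sample* is an independent copy $\hat H=(\hat\xi_1,\dots,\hat\xi_n)$ of $H$.

A policy places the $N$ cars before period 1 and may start empty trips at any time. At step $k$ it sees $\xi_k$. It then either declines the request or earns $c_k$ by starting a trip in $A_k$.

Our benchmark is the *hindsight linear program*, with nonnegative variables $m_i$, $y_a$ and $x_{ka}$ for $a\in A_k$:
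$$
\begin{aligned}
\mathrm{LP}(H;N)=\max\quad&\sum_{k,a}c_kx_{ka}\\
\text{subject to}\quad&\sum_a x_{ka}\le1\ \text{ for all }k,\qquad \sum_i m_i\le N,\\
&m_i+S_{it}\Big(\sum_{k,a}x_{ka}\Delta_a+\sum_a y_a\Delta_a\Big)\ge0\ \text{ for all }i,t.
\end{aligned}\tag{1}
$$
Here $m$ is the initial placement, $x$ describes rides, and $y$ describes empty trips. Set $V=\mathbb E\,\mathrm{LP}(H;N)$.

**Lemma 1.** *No policy has expected revenue above $V$, even if it is given $H$ in advance, along with any other information independent of the trip outcomes.*

### 2.1. Main Results

Define
$$\delta(N,L)=22\sqrt{\frac{r\,\log_2(2L)\,\ln(2NL)}{N}}.$$

**Theorem 1.** *There is a policy that uses one sample and no other information about the request distributions, solves one linear program, and has expected revenue at least $(1-\delta(N,L))V$.*

For a positive integer $q$, a *$q$-thinned sample* retains each entry of $\hat H$ independently with probability $1/q$ and replaces the others by null requests. The policy knows $q$.

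**Theorem 2.** *Let $r\ge2$ and $N\ge qr$.*

*(a) Given only a $q$-thinned sample, some policy earns at least $\big(1-4\delta(\lfloor N/q\rfloor,L)\big)V$.*

*(b) Every policy given only a $q$-thinned sample earns at most $\big(1-\frac1{15}\sqrt{qr/N}\big)V$ on some instance.*

*(c) On some instance, every online policy earns at most $\big(1-\frac1{13}\sqrt{r/N}\big)V$, even if it knows the distributions.*

*(d) Every policy with neither a sample nor the distributions earns at most $V/r$ on some instance.*

*In the instances of (b)–(d), a policy that knows $H$ earns exactly $V$.*

Thus, in the worst case, full knowledge of demand improves the loss over one sample by at most a logarithmic factor.

**Theorem 3.** *Suppose every trip $a$ ends by the beginning of period $t(a)+D$. Suppose also that, in every period and for all regions $i,j$, some trip from $i$ surely ends in $j$. For each integer $T>2D$, there is a policy that reads the sample at most $T$ periods ahead and earns at least*
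$$\Big(1-\frac{2D}{T}\Big)\big(1-\delta(N,T)\big)V.$$
*For $N\ge2$ and $T=2D\lceil\sqrt N\rceil$, the relative loss is $O(\sqrt{r/N}\,\log(ND))$, uniformly in $L$.*

**Remark 1 (Poisson demand).** Theorems 1 and 3 also hold when requests form a Poisson process with a finite intensity that has no atoms in time, and the total fare is integrable. The policy merges the two days in time order and pairs each request with a null request of the other day. This covers the demand model of Braverman et al. with unknown time-varying $\lambda_i(t)$ and $P_{ij}(t)$, with travel times rounded up to period boundaries. See Appendix C.5.

**Remark 2 (No prior data).** In Theorem 3, suppose the instance repeats in distribution every $\pi$ periods, with $\pi$ known. Stationary demand is the case $\pi=1$. The requests observed $\pi\lceil T/\pi\rceil$ periods earlier are an independent sample for the next $T$ periods. The proof treats each lookahead window separately. Its guarantee therefore holds with no prior data, against the hindsight value of the requests that arrive after the first $\pi+2T$ periods.

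**Remark 3 (Driving costs).** Suppose trip $a$ costs $\omega_a\ge0$, occupied or empty. Let $V_\omega$ be the expected value of (1) with these costs subtracted in the objective. The same construction has expected profit at least $V_\omega-2\delta(N,L)V$. See Appendix C.5.

## 3. The Fluid Plan

The policy first produces, online, a plan for a divisible fleet. It then follows that plan with actual cars.

A *plan* consists of initial masses $m\in\mathbb R_+^r$ and a finite list of *moves* $(a_\ell,w_\ell)$, ordered by period. Move $\ell$ sends mass $w_\ell\in(0,1]$ on trip $a_\ell$. The plan is *feasible* if
$$m_i+S_{it}\Big(\sum_\ell w_\ell\Delta_{a_\ell}\Big)\ge0\quad\text{for all }i,t.$$

We may assume $\delta(N,L)<1$. Set
$$\varepsilon=\frac{\delta(N,L)}{11},\qquad d=\lfloor\log_2L\rfloor+1,\qquad \Lambda=\ln\frac{2rL}{\varepsilon},$$
$$K=1+\frac{8d\Lambda}{\varepsilon},\qquad M=(1-5\varepsilon)N.$$

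### 3.1. Prices from a Perturbed Linear Program

For each period $t$, let $I_t=\{t-2^\nu+1,\dots,t\}$, where $2^\nu$ is the largest power of two dividing $t$. Define
$$\|b\|=\sum_{i,t}\Big|\sum_{s\in I_t}b_{is}\Big|,$$
$$B=\{b:\max_{i,t}|S_{it}(b)|<K\},\qquad B^\circ=\{b:\max_{i,t}|S_{it}(b)|<K-1\}.$$
Let $\rho$ be the probability density on $\mathbb R^{r\times L}$ proportional to
$$\exp\Big(-\frac{\varepsilon\|b\|}{2d}\Big)\,1\{b\in B\}.$$

**Lemma 2.** *We have $\int_{B^\circ}\rho\ge1-\varepsilon$. Moreover, $\rho(b-\Delta_a)\ge e^{-\varepsilon}\rho(b)$ for every $b\in B^\circ$ and every trip $a$.*

To break ties, the policy gives each request, sampled or real, the perturbed fares $c_{ka}=c_kU_{ka}$ for $a\in A_k$. The $U_{ka}$ are independent and uniform on $[1-\varepsilon,1]$. From now on these fares are part of the request.

Let $\mathrm P(H,b)$ be program (1) with three changes: the fares are $c_{ka}$, the fleet size is $M$, and the last constraint is
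$$K+m_i+S_{it}\Big(b+\sum_{k,a}x_{ka}\Delta_a+\sum_a y_a\Delta_a\Big)\ge0.\tag{2}$$
We call $b$ the *offset*.

Attach nonnegative multipliers to (2), and let $h_{is}$ be the sum of the multipliers of region $i$ over periods $t\ge s$. The dual problem is to minimize
$$\Psi(h;H,b)=M\max_i h_{i1}+K\sum_i h_{i1}+h\cdot b+\sum_k\max\Big\{0,\ \max_{a\in A_k}(c_{ka}+h\cdot\Delta_a)\Big\}\tag{3}$$
over the convex set
$$\mathcal H=\{h:\ h_{i1}\ge\dots\ge h_{iL}\ge0\text{ for all }i,\quad h\cdot\Delta_a\le0\text{ for all }a\}.$$
One can read $h_{it}$ as the value of a car in region $i$ in period $t$. When the minimizer exists and is unique, we denote it by $h(H,b)$.

The $k$th maximum in (3) compares declining, which has value zero, with the trips in $A_k$. A request is *decided* at $h$ if exactly one of these options attains the maximum. That option is its *response*. We write $\phi(\xi,h)=\Delta_a$ if the response is trip $a$. If the response is to decline, we write $\phi(\xi,h)=0$ and say that $\xi$ is *rejected* at $h$.

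**Lemma 3.** *(a) For any list of requests $g$, the prices $h(g,b)$ are defined for almost every $b\in B$.*

*(b) Let $\alpha$ be decided at $h\in\mathcal H$. For every $b\in\mathbb R^{r\times L}$,*
$$h(g+\alpha,b)=h\quad\Longleftrightarrow\quad h\big(g,\ b+\phi(\alpha,h)\big)=h.$$

Part (b) says that a decided request can be absorbed into the offset without changing the prices.

### 3.2. Exchanging Yesterday's Requests for Today's

**The exchange policy.** Draw $b^0$ from $\rho$. Compute an optimal solution $(m,x,y)$ of $\mathrm P(\hat H,b^0)$ and the prices $h=h(\hat H,b^0)$. The plan starts with mass $m_i+2K$ in region $i$. At the beginning of each period, it sends mass $y_a$ empty on each trip $a$ of that period, split into moves of mass at most one.

At step $k$, if $\hat\xi_k$ and $\xi_k$ are both decided at $h$, set
$$b'=b^{k-1}+\phi(\hat\xi_k,h)-\phi(\xi_k,h)$$
and make an *exchange* with probability $\min\{1,\rho(b')/\rho(b^{k-1})\}$. If either request is undecided, make no exchange.

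- **If there is an exchange,** set $b^k=b'$. If the response of $\xi_k$ is a trip $a$, add the move $(a,1)$ and say that this move *carries* request $k$.
- **If there is no exchange,** set $b^k=b^{k-1}$. Add the empty moves $(a,x_{ka})$ for all $a$ with $x_{ka}>0$.

Requests that are not carried are declined. Let $F$ be the expected total fare of the carried requests.

**Proposition 1.** *The plan is almost surely feasible, its initial mass is at most $M+2rK$, and*
$$F\ge(1-\varepsilon)^3(1-5\varepsilon)V.$$

### 3.3. From Fluid to Cars

The next result handles both fractional moves and random travel times.

**Proposition 2.** *Fix a feasible plan with initial masses $m$, revealed one move at a time. There is an online procedure that uses at most $\sum_i m_i+r(3\Lambda/\varepsilon+3)$ cars and, at move $\ell$, either does nothing or starts one car on trip $a_\ell$. Given the past, it starts a car with a known probability that is at most $w_\ell$. Unconditionally, it starts a car with probability at least $(1-\varepsilon)^3w_\ell$.*

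The policy of Theorem 1 applies this procedure to the plan of Section 3.2. A passenger is served when a car starts on the move that carries her request.

## 4. Conclusions

One comparable day of requests gives a ridesharing platform almost the same worst-case guarantee as complete knowledge of demand, however that demand varies over time. We have not optimized the constants, and the bound is informative only when $N/r$ is large. Three questions remain.

**The logarithm.** Theorems 1 and 2 leave a gap of order $\log(NL)$. We do not know whether one sample attains a loss of $O(\sqrt{r/N})$.

**Days with different distributions.** The exchange argument needs the two days to have the same law. A guarantee that degrades gradually under an unknown shift seems to need another idea.

**One-way systems.** When an exchange fails, the plan drives yesterday's ride empty. The result therefore does not cover bikesharing without rebalancing.

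## Appendix A. Proof of Proposition 1

### A.1. Proof of Lemma 2

Intervals $I_t$ of equal length are disjoint, so each period lies in at most $d$ of them. Hence $\|\Delta_a\|\le2d$. Also $|S_{it}(\Delta_a)|\le1$, so $b\in B^\circ$ implies $b-\Delta_a\in B$. These two facts give the second claim.

For the first claim, let $\beta=\varepsilon/(2d)$ and remove the restriction to $B$ from the density. The map from $b$ to the variables $z_{it}=\sum_{s\in I_t}b_{is}$ is triangular with unit diagonal. The $z_{it}$ are therefore independent with density $(\beta/2)e^{-\beta|z|}$, and $\mathbb E e^{\pm\beta z_{it}/2}=4/3$.

By the binary expansion of $t$, the sum $S_{it}(b)$ consists of at most $d$ distinct $z$'s. Since $(4/3)^d\le2L\le e^\Lambda$ and $\beta(K-1)/2=2\Lambda$,
$$\mathbb P(b\notin B^\circ)\le2rL\,(4/3)^d\,e^{-\beta(K-1)/2}\le2rL\,e^{-\Lambda}=\varepsilon.$$
Conditioning on $B\supset B^\circ$ can only increase the probability of $B^\circ$. ∎

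### A.2. Proof of Lemma 3

(a) For $b\in B$, zero is feasible for $\mathrm P(g,b)$, and the objective is bounded by the total fare. By linear programming duality, (3) attains a finite minimum. This minimum is a concave function of $b$ on the open convex set $B$, and every minimizer is a supergradient. The minimizer is therefore unique wherever the function is differentiable, which is almost everywhere.

(b) Since $\alpha$ is decided at $h$, it has the same response throughout a neighborhood of $h$. On that neighborhood, the functions
$$\Psi(\cdot\,;g+\alpha,b)\quad\text{and}\quad\Psi(\cdot\,;g,b+\phi(\alpha,h))$$
differ by a constant. Both are convex on $\mathcal H$. A point is the unique minimizer of a convex function exactly when it is a strict local minimizer, which proves the claim. ∎

### A.3. Feasibility

Let $f^k$ be the sum of three flows: that of all the moves $y$, that of the moves added at steps $1,\dots,k$, and $\sum_{j>k}\sum_a x_{ja}\Delta_a$.

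If $\hat\xi_k$ is decided at $h$, complementary slackness gives $\sum_a x_{ka}\Delta_a=\phi(\hat\xi_k,h)$. An exchange thus adds $\phi(\xi_k,h)-\phi(\hat\xi_k,h)$ to the flow and subtracts the same vector from the offset. Without an exchange, neither changes. Consequently,
$$b^n+f^n=b^0+f^0.$$

Constraint (2) now gives $K+m_i+S_{it}(b^n+f^n)\ge0$. The offset never leaves $B$, so $S_{it}(b^n)<K$. Hence $m_i+2K+S_{it}(f^n)\ge0$, which is feasibility. The bound on the initial mass follows from $\sum_i m_i\le M$.

### A.4. The Invariants

Let $G^0=\hat H$. Obtain $G^k$ from $G^{k-1}$ by putting $\xi_k$ in position $k$ if step $k$ has an exchange, and by making no change otherwise.

**Lemma 4.** *For every $k$, we have $h(G^k,b^k)=h$ almost surely. Moreover, $G^k$ has the law of $H$, the offset $b^k$ has density $\rho$, and the two are independent.*

*Proof.* Both claims hold for $k=0$. Assume them for $k-1$. Let $g$ be $G^{k-1}$ with position $k$ removed, and write $\alpha=\hat\xi_k$ and $\alpha'=\xi_k$.

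An exchange satisfies $b^{k-1}+\phi(\alpha,h)=b^k+\phi(\alpha',h)$. Two applications of Lemma 3(b) give $h(G^k,b^k)=h$.

The request $\alpha'$ is independent of $(G^{k-1},b^{k-1})$. By the induction hypothesis, the four objects $g,\alpha,\alpha',b^{k-1}$ are therefore independent, and $\alpha,\alpha'$ have the same law.

Fix $g,\alpha,\alpha'$ and consider the map
$$b\longmapsto v=b+\phi\big(\alpha,h(g+\alpha,b)\big).$$
Its domain is the set of $b$ for which $h(g+\alpha,b)$ is defined and $\alpha$ is decided there. By Lemma 3(b), it is a bijection onto the set of $v$ for which $h(g,v)$ is defined and $\alpha$ is decided there. The inverse is $v\mapsto v-\phi(\alpha,h(g,v))$. The map is a translation on each of finitely many Borel pieces, one for each response. It therefore preserves Lebesgue measure.

Abbreviate $\phi(\alpha,h(g,v))$ to $\phi_\alpha(v)$. On the event of an exchange, the old offset is $v-\phi_\alpha(v)$ and the new offset is $v-\phi_{\alpha'}(v)$. Multiply the density of the old offset by the exchange probability. This shows that, on this event, $v$ has the sub-probability density
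$$\psi_{\alpha,\alpha'}(v)=\min\big\{\rho(v-\phi_\alpha(v)),\ \rho(v-\phi_{\alpha'}(v))\big\}.\tag{4}$$
Here $\psi_{\alpha,\alpha'}(v)$ is taken to be zero unless $h(g,v)$ is defined and both requests are decided there.

For a bounded measurable function $J$, it follows that
$$
\begin{aligned}
&\mathbb E\big[J(G^k,b^k)-J(G^{k-1},b^{k-1})\big]\\
&\quad=\mathbb E\int\psi_{\alpha,\alpha'}(v)\Big[J\big(g+\alpha',v-\phi_{\alpha'}(v)\big)-J\big(g+\alpha,v-\phi_\alpha(v)\big)\Big]dv.
\end{aligned}
$$
The density (4) is symmetric in $\alpha,\alpha'$, and the bracket is antisymmetric. Given $g$, the pair $(\alpha,\alpha')$ is exchangeable, so the expectation is zero. ∎

### A.5. Revenue

Fix $k$ and keep the notation above. By Lemma 3(a), the prices $h(g,v)$ are defined for almost every $v\in B^\circ$. They do not depend on the perturbed fares of $\alpha$ or $\alpha'$, which are independent and continuously distributed given the original fares and trip sets. By Fubini's theorem, almost surely both requests are decided at $h(g,v)$ for almost every $v\in B^\circ$. For these $v$, Lemma 2 and (4) give
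$$\psi_{\alpha,\alpha'}(v)\ge e^{-\varepsilon}\rho(v).$$
Therefore
$$\mathbb P(k\text{ is carried}\mid g,\alpha')\ge e^{-\varepsilon}\int_{B^\circ}\rho(v)\,1\{\alpha'\text{ is not rejected at }h(g,v)\}\,dv.$$

If $\alpha'$ is rejected at $h(g,v)$, its flow is zero, and Lemma 3(b) gives $h(g+\alpha',v)=h(g,v)$. The inequality thus remains true when $h(g,v)$ in the indicator is replaced by $h(g+\alpha',v)$.

The list $g+\alpha'$ has the law of $H$. Multiply by the fare of $\alpha'$, take expectations, and sum over $k$. With $b$ drawn from $\rho$ independently of $H$, we obtain
$$F\ge e^{-\varepsilon}\,\mathbb E\Big[1\{b\in B^\circ\}\sum_k c_k\,1\{\xi_k\text{ is not rejected at }h(H,b)\}\Big].\tag{5}$$

By complementary slackness, an optimal solution of $\mathrm P(H,b)$ gives no mass to a rejected request. The sum in (5) is therefore at least the value of $\mathrm P(H,b)$.

For $b\in B$ we have $K+S_{it}(b)>0$. Any feasible solution of (1), multiplied by $M/N$, is then feasible for $\mathrm P(H,b)$. So the value of $\mathrm P(H,b)$ is at least $(1-\varepsilon)(M/N)\,\mathrm{LP}(H;N)$. Independence and Lemma 2 give
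$$F\ge e^{-\varepsilon}(1-\varepsilon)^2\frac MN V\ge(1-\varepsilon)^3(1-5\varepsilon)V.$$
This proves Proposition 1. ∎

## Appendix B. Proof of Proposition 2

**A system of tokens.** Set $W_0=\lceil3\Lambda/\varepsilon^2\rceil$, and start with $\lceil m_i\rceil+W_0$ tokens in region $i$. Tokens travel in the same way as cars. Let $X_i$ be the current number of idle tokens in region $i$. During period $t$, define the deterministic target
$$W_i=\lceil m_i\rceil+W_0+(1-\varepsilon)\,S_{it}\Big(\sum_{\text{past moves }\ell}w_\ell\Delta_{a_\ell}\Big).$$
Moves of period $t$ can only decrease $S_{it}$, and later moves do not affect it. Feasibility therefore gives $W_i\ge W_0$ at all times.

At a move $(a,w)$ with origin $i$, put $u=(1-\varepsilon)w/W_i$. If $uX_i\le1$, start one token on trip $a$ with probability $uX_i$. Otherwise, start each idle token of region $i$ independently with probability $u$. The second case is used only in the analysis.

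**A Poisson bound.** A token's position $p$ is either a region where it is idle or the pair $(j,s)$ at which its trip will end. Let $Y_p$ count the tokens at position $p$.

Define deterministic masses $\mu_p$, initially equal to $Y_p$. A move transfers mass $(1-\varepsilon)w$ from its origin and distributes it according to $\kappa_a$. At the beginning of period $s$, position $(j,s)$ merges into region $j$. The mass in region $i$ is then $W_i$. We claim that, at all times and for all positive numbers $z_p$,
$$\mathbb E\prod_p z_p^{Y_p}\le\exp\Big(\sum_p\mu_p(z_p-1)\Big).\tag{6}$$

Initially, (6) follows from $z\le e^{z-1}$. A merger preserves it, as one sees by giving the merged positions the same value of $z$.

For a move, set $\bar z=\sum_p\kappa_a(p)z_p$ and $\tilde z_i=(1-u)z_i+u\bar z$. In the first case, taking the conditional expectation replaces the factor $z_i^{X_i}$ by
$$z_i^{X_i}\Big(1+uX_i\Big(\frac{\bar z}{z_i}-1\Big)\Big)\le\tilde z_i^{X_i},$$
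by Bernoulli's inequality. In the second case, it replaces that factor by exactly $\tilde z_i^{X_i}$. Now apply (6) before the move, with $\tilde z_i$ in place of $z_i$. The exponent gains $uW_i(\bar z-z_i)$, which is precisely the effect of updating $\mu$. This proves (6).

**Concentration.** No token becomes idle after the beginning of a period. A move from region $i$ multiplies both $W_i$ and the conditional mean of $X_i$ by $1-u$. Thus $X_i/W_i$ is a martingale within each period.

Let $W^*\ge W_0$ be the target at the end of the period. For real $\theta$, the process $\exp(\theta W^*X_i/W_i)$ is a submartingale. By (6), its final expectation is at most $\exp(W^*(e^\theta-1))$. Doob's inequality with $\theta=\ln(1\pm\varepsilon)$ gives
$$\mathbb P\big(|X_i/W_i-1|>\varepsilon\text{ at some time in the period}\big)\le2e^{-\varepsilon^2W^*/3}\le2e^{-\Lambda}.$$
Call such a deviation a *failure*. Summing over regions and periods, the probability of any failure is at most $2rLe^{-\Lambda}=\varepsilon$.

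**The cars.** Let $\Phi=W_0-\lfloor\varepsilon W_0\rfloor-1$. In each region, $\Phi$ tokens are imaginary and the others are cars. This uses at most $\sum_i m_i+r(3\Lambda/\varepsilon+3)$ cars. The cars copy the token system until its first failure and start no trips afterward.

Before a failure, $X_i\ge(1-\varepsilon)W_0>\Phi$. A real car is therefore available whenever a token must leave, and the imaginary tokens never move. Also,
$$(1-\varepsilon)^2w\le uX_i\le(1-\varepsilon^2)w\le w.$$
So the first case of the rule applies, and a car starts with conditional probability at most $w$. Unconditionally, it starts with probability at least $(1-\varepsilon)^3w$. The rule uses only past moves and current idle counts, so it is online. ∎

## Appendix C. Remaining Proofs

### C.1. Proof of Lemma 1

Condition on $H$. Let $m_i$ be the expected initial number of cars in region $i$. Let $x_{ka}$ be the probability of serving request $k$ by trip $a$, and let $y_a$ be the expected number of empty starts of trip $a$.

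Each trip outcome is independent of the decision to start the trip. The left side of the last constraint in (1) is therefore the expected number of idle cars in region $i$ at the end of period $t$, which is nonnegative. Thus $(m,x,y)$ is feasible, and its objective value is the policy's conditional expected revenue. ∎

### C.2. Proof of Theorem 1

The claim is trivial if $\delta(N,L)\ge1$. Otherwise $\varepsilon<1/11$ and
$$\varepsilon^2=\frac{4r\log_2(2L)\ln(2NL)}{N}.$$
Hence $\varepsilon\ge\varepsilon^2\ge r/N$, which gives $\Lambda\le\ln(2NL)$. Also $\Lambda/\varepsilon\ge5$ and $d\le\log_2(2L)$. It follows that
$$2rK+r\Big(\frac{3\Lambda}{\varepsilon}+3\Big)=r\Big(5+\frac{(16d+3)\Lambda}{\varepsilon}\Big)\le\frac{20rd\Lambda}{\varepsilon}\le5\varepsilon N.\tag{7}$$
So Propositions 1 and 2 together require at most $M+5\varepsilon N=N$ cars.

The plan does not depend on the trip outcomes or on the randomization in Proposition 2. We may therefore condition on the requests and the plan. Each carried request is then served with probability at least $(1-\varepsilon)^3$. The expected revenue is at least
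$$(1-\varepsilon)^6(1-5\varepsilon)V\ge(1-11\varepsilon)V=(1-\delta(N,L))V.$$
∎

### C.3. Proof of Theorem 2

**Part (a).** Let $N'=\lfloor N/q\rfloor$, $\delta'=\delta(N',L)$ and $\varepsilon'=\delta'/11$. We may assume $\delta'<1/4$, in which case $N'\ge2$ and $\delta(N,L)\le\delta'$. Let $H'$ be a $q$-thinning of $H$, and set $V'=\mathbb E\,\mathrm{LP}(H';N')$.

Form $q$ fleets of $N'$ cars and assign each real request to a uniformly random fleet. Each fleet sees a sequence with the law of $H'$, and the thinned sample is an independent copy of that sequence. By Theorem 1, the fleets together earn at least $q(1-\delta')V'$.

It remains to bound $V'$ from below. For this purpose only, take the plan of Proposition 1 for $N$ cars and requests $H$, built from an auxiliary full sample. Its mass is at most $N$, and it carries expected fares of at least $(1-\delta')V$. Multiply all its masses by
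$$\gamma=(1-5\varepsilon')\frac{N'}{N}\le\frac1q.$$
By (7) for $N'$, Proposition 2 with parameter $\varepsilon'$ runs the scaled plan on $N'$ cars.

At a move that carries a request, the procedure starts a car with some conditional probability $p\le1/q$. Implement this by starting the car with probability $qp$ if the request is retained in $H'$, and never otherwise. Retention is independent of the plan and the past, so the law of the procedure is unchanged.

The resulting policy serves only requests of $H'$. Lemma 1 gives
$$V'\ge(1-\varepsilon')^3\gamma(1-\delta')V\ge(1-\delta')^2\frac{N'}{N}V.$$
Finally, $qN'/N\ge1-1/N'\ge1-\delta'$. The $q$ fleets thus earn at least $(1-\delta')^4V\ge(1-4\delta')V$.

**The instances for (b)–(d).** Take one period and $n=N$ requests with unit fares. Each request appears in an independent region drawn from a distribution $p$ and can be served only from that region. Let $Z_i$ be the number of requests in region $i$.

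A policy that knows $H$ earns $N=V$. A policy that places $n_i$ cars in region $i$ earns at most
$$\sum_i\min(n_i,Z_i)=N-\frac12\sum_i|n_i-Z_i|.\tag{8}$$

**Part (b).** We use Assouad's method. Let $r'=2\lfloor r/2\rfloor\ge2r/3$ and $\eta=\frac13\sqrt{qr'/N}\le\frac13$. Draw independent fair signs $\sigma_j$ for $j\le r'/2$. Give regions $2j-1$ and $2j$ the probabilities $(1+\sigma_j\eta)/r'$ and $(1-\sigma_j\eta)/r'$.

For two sign vectors that differ in one coordinate, the relative entropy between the laws of the thinned sample is
$$\frac Nq\cdot\frac{2\eta}{r'}\ln\frac{1+\eta}{1-\eta}\le\frac Nq\cdot\frac{6\eta^2\ln2}{r'}<\frac12.$$
By Pinsker's inequality, their total variation distance is below $1/2$.

The two corresponding vectors of mean demand in that pair of regions are at $\ell_1$ distance $4\eta N/r'$. Averaged over the sign, the placement in the pair therefore has expected $\ell_1$ distance at least $\eta N/r'$ from the true mean demand. By Jensen's inequality, the same bound holds for its distance from realized demand. Summing over pairs in (8), the average loss is at least $\eta N/4\ge\sqrt{qrN}/15$. Some sign vector has at least this loss.

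**Part (c).** Let $p$ be uniform. Then $Z_i$ is binomial with variance $\tau^2\ge N/(2r)\ge1/2$. Its fourth central moment is at most $3\tau^4+\tau^2\le5\tau^4$. Hölder's inequality gives $\mathbb E|Z_i-\mathbb EZ_i|\ge\tau/\sqrt5$.

Since $n_i$ is independent of $Z_i$,
$$\mathbb E|n_i-Z_i|\ge\tfrac12\,\mathbb E|Z_i-\mathbb EZ_i|.$$
By (8), the loss is at least $\frac r4\sqrt{N/(10r)}\ge\sqrt{rN}/13$.

**Part (d).** Concentrate $p$ on a region where the policy's expected initial placement is at most $N/r$. ∎

### C.4. Proof of Theorem 3

Divide time into cycles of $T$ periods, with a uniformly random shift. Call the last $T-2D$ periods of a cycle, intersected with the horizon, its *block*.

At the start of a cycle, read the sample for its block and compute the initial placement required by Theorem 1. In the first $2D$ periods, each car finishes its current trip and drives to its assigned region. If the first cycle begins before period 1, place the cars directly. Then run the policy of Theorem 1 on the block. It earns at least $1-\delta(N,T)$ times the block's expected hindsight value.

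Take an optimal solution of (1) for the whole horizon and restrict it to the trips of one block. As the initial mass in region $j$, use the mass idle there just before the block, plus all the mass then in transit that will arrive there. These masses sum to at most $N$. Since arrivals have only been moved earlier, the restriction is feasible for the block.

The hindsight values of the blocks therefore sum to at least the fares that the full solution earns within blocks. Each period lies in a block with probability $1-2D/T$, which proves the bound. ∎

### C.5. Proofs of Remarks 1 and 3

**Poisson demand.** Cut each period into $2^\nu$ equal slots and keep only the first request of each slot on each day. This is an instance of Section 2, and our bounds do not depend on the number of slots.

With probability tending to one as $\nu\to\infty$, no slot contains two requests of the two days combined. On that event the slotted policy coincides with the policy of Remark 1, because a step with two null requests changes nothing. Revenues and hindsight values are bounded by today's total fare. Dominated convergence completes the proof. ∎

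**Driving costs.** Subtract the costs in the objective of $\mathrm P(H,b)$. In the dual, replace $c_{ka}$ by $c_{ka}-\omega_a$ and the constraint $h\cdot\Delta_a\le0$ by $h\cdot\Delta_a\le\omega_a$. The proofs of feasibility, Lemmas 3 and 4, and (5) are unchanged.

Exchanges preserve every slack in (2) and give each new request its response. Credit each unexchanged step with the fares of its sampled request. The final plan, with $m$ as its initial masses, then satisfies complementary slackness for $\mathrm P(G^n,b^n)$ and is optimal there.

Let $F'$ be its expected total credited fare, real and sampled, and let $C$ be its expected cost. Lemma 4 and the scaling argument of Appendix A.5 give
$$F'-C\ge(1-5\varepsilon)V_\omega-\varepsilon V.$$

By Lemma 4 and (5), the event $b^n\in B^\circ$ contributes at most $e^\varepsilon F$ to $F'$. The credited fares never exceed $\mathrm{LP}(G^n;N)$, which is independent of $b^n$. The complementary event therefore contributes at most $\varepsilon V$. Thus $F'\le e^\varepsilon F+\varepsilon V$.

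By Proposition 2, the expected profit is at least $(1-\varepsilon)^3F-C$. Using $F\le V$, $V_\omega\le V$ and $e^\varepsilon\le1+2\varepsilon$, this is at least $V_\omega-12\varepsilon V\ge V_\omega-2\delta(N,L)V$. ∎

## References

Aminian MR, Niazadeh R, Nuti P (2026) Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532.

Azar PD, Kleinberg R, Weinberg SM (2014) Prophet inequalities with limited information. *Proceedings of SODA*.

Banerjee S, Freund D, Lykouris T (2022) Pricing and optimization in shared vehicle systems: An approximation framework. *Operations Research* 70.

Benjaafar S, Shen X (2023) Pricing in on-demand and one-way vehicle-sharing networks. *Operations Research* 71.

Braverman A, Dai JG, Liu X, Ying L (2019) Empty-car routing in ridesharing systems. *Operations Research* 67(5):1437–1452. arXiv:1609.07219.

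Chan THH, Shi E, Song D (2011) Private and continual release of statistics. *ACM Transactions on Information and System Security* 14.

Chaudhuri K, Monteleoni C, Sarwate AD (2011) Differentially private empirical risk minimization. *Journal of Machine Learning Research* 12.

Chen Q, Lei Y, Jasin S (2024) Real-time spatial–intertemporal pricing and relocation in a ride-hailing network: Near-optimal policies and the value of dynamic pricing. *Operations Research* 72.

Cristi A, Zhang J (2026) An optimal single-sample prophet inequality for XOS valuations. arXiv:2612.38511.

Dwivedi R, Feldheim ON, Gurel-Gurevich O, Ramdas A (2019) The power of online thinning in reducing discrepancy. *Probability Theory and Related Fields* 174.

Dwork C, Naor M, Pitassi T, Rothblum GN (2010) Differential privacy under continual observation. *Proceedings of STOC*.

Elmachtoub AN, Shi J (2026) Tight guarantees for static policies in vehicle sharing networks. arXiv:2610.13089.

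Faw M, Singla S, Wang Y (2026) Online allocation using few samples. arXiv:2609.17343.

Feng Y, Jiang J, Wang Y (2026) Non-stationary online resource allocation: Learning from a single sample. arXiv:2602.18114.

Ghuge R, Singla S, Wang Y (2025) Single-sample and robust online resource allocation. arXiv:2505.02963.

Kanoria Y, Qian P (2024) Blind dynamic resource allocation in closed networks via mirror backpressure. *Management Science* 70. arXiv:1903.02764.

Smirnov G, Vershynin R (2025) Thinning to improve two-sample discrepancy. arXiv:2506.20932.

Smirnov G, Vershynin R (2026) Discrepancy and Fisher information. arXiv:2605.13107.

Xu H, Shen O, Glynn P, Ye Y, Jaillet P (2026) A single-sample polylogarithmic regret bound for nonstationary online linear programming. arXiv:2603.14673.
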